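# Green's ansatz is complete: the regular representations and equilibrium states of the infinite parastatistics algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Green's trilinear relations for infinitely many parabosons and any number of parafermions, without assuming a vacuum, a lowest weight or a total number operator. Every regular representation of $\mathfrak B(m,\infty)$, $0\le m\le\infty$, splits into parts of finite integer order $p$. The part of order $p$ is the $O(p)$-invariant sector of a unique covariant representation of ordinary Bose and Fermi operators. This fails with finitely many parabosons. As an application, we determine all equilibrium states of the ideal para-gas for an arbitrary sequence of positive energies.

## 1. Introduction

### The problem

Let $\mathcal B=\{1,2,\dots\}$ index parabosons, let $\mathcal F\subset\{-1,-2,\dots\}$ index $m\le\infty$ parafermions, and put $\mathcal I=\mathcal B\cup\mathcal F$. Give $c_j^\pm$ the parity $\langle j\rangle=1$ for $j\in\mathcal B$ and $\langle j\rangle=0$ for $j\in\mathcal F$. All brackets are superbrackets. The parastatistics relations [G, GM] are

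$$[[c_j^\xi,c_k^\eta],c_l^\epsilon]=2\epsilon^{\langle l\rangle}\Big(\delta_{kl}\delta_{\epsilon,-\eta}\,c_j^\xi-(-1)^{\langle k\rangle\langle l\rangle}\delta_{jl}\delta_{\epsilon,-\xi}\,c_k^\eta\Big).\tag{1}$$

They define the orthosymplectic Lie superalgebra $\mathfrak g=\mathfrak B(m,\infty)$; see [P] and [SV, Theorem 11].

A *representation* is a solution of (1) by operators on a pre-Hilbert space, with $c_j^-$ formally adjoint to $c_j^+$. The space need not be graded. Two representations are *equivalent* if a unitary between the completions intertwines the closures of all elements of $\mathfrak g$. Put
$$h_j=\tfrac12[c_j^+,c_j^-],\qquad H_n=h_1+\dots+h_n .$$
For $j\in\mathcal B$ the bracket is an anticommutator, so $h_j\ge0$.

A representation is **regular** if every $H_n$ is essentially self-adjoint. For ordinary bosons this is the Rellich–Dixmier condition [D], which guarantees the Weyl form of the commutation relations. A representation is **discrete** if every $h_j$, $j\in\mathcal B$, is diagonalizable on the domain. Discrete representations are regular. In neither case need the $h_j$ have a common eigenvector.

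We use Green's ansatz in its covariant form [GMa, S]. Let $V$ be the superspace with basis $a_j^\pm$ ($j\in\mathcal I$) and $e$. The $a_j^\pm$ with $j\in\mathcal B$ are even, and the other basis vectors are odd. Give $V$ the super-skew form whose only nonzero pairings, up to order, are $(a_j^-,a_j^+)=1$ and $(e,e)=2$. Put $(a_j^\pm)^*=a_j^\mp$ and $e^*=e$. Let $A_p$ be the $*$-algebra generated by $p$ copies of $V$, subject to the canonical relations
$$[u^\alpha,v^\gamma]=\delta^{\alpha\gamma}(u,v),\qquad 1\le\alpha,\gamma\le p .$$
Green's ansatz of order $p$ is
$$c_j^+=\sum_\alpha a_j^{+\alpha}e^\alpha,\qquad c_j^-=\sum_\alpha e^\alpha a_j^{-\alpha}.\tag{2}$$
It gives $h_j=N_j\pm p/2$, where $N_j=\sum_\alpha a_j^{+\alpha}a_j^{-\alpha}$ and the upper sign is for $j\in\mathcal B$.

A **Green system of order $p$** is a pre-Hilbert space $K$ with

- a $*$-representation of $A_p$ in which every $N_j$ is diagonalizable, and
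- a locally finite, continuous, unitary action of $O(p)$ such that $gv^\alpha g^{-1}=\sum_\gamma g_{\gamma\alpha}v^\gamma$.

Through (2), the space of invariants $K^{O(p)}$ is a discrete representation of $\mathfrak g$. Order $0$ gives the trivial representations.

The question is whether (2) is the general solution of (1).

### Previous results

Greenberg and Messiah [GM] proved that representations with a unique cyclic vacuum are given by Green's ansatz. Stoilova and Van der Jeugt [SV] constructed explicit bases of these Fock spaces $V(p)$ for $\mathfrak B(\infty,\infty)$.

In finite rank, unitary lowest weight modules and their oscillator realizations are treated in [KV, EHW, J1] for Lie algebras, and in [J2, FN, CKW, S, DS] for superalgebras. In infinite rank, Lam and Zhang [LZ] classified the unitary quasi-finite highest weight modules of related superalgebras. Bakalov, Nikolov, Rehren and Todorov [BNRT] obtained integrality and free field realizations for representations of $\mathfrak{sp}(\infty,\mathbb R)$ with a ground state.

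These classifications all start from an extreme weight vector. With infinitely many modes, such a vector usually does not exist. Particular families without one have been studied, for instance quasi-free representations [MS]. To my knowledge, neither the existence of a finite integer order nor the existence of Green components was known in general.

### Results

**Theorem 1 (completeness).** *Let $\mathfrak g=\mathfrak B(m,\infty)$, $0\le m\le\infty$.*

*(a) In a regular representation the closures $\bar h_j$, $j\in\mathcal B$, are commuting self-adjoint operators with spectrum in $\frac12\mathbb Z_{\ge0}$. The vectors with bounded spectral support for each $\bar h_j$ form an invariant common core for $\mathfrak g$. On this core the representation is discrete.*

*(b) Every discrete representation is an orthogonal direct sum $\bigoplus_{p\ge0}D_p$, where $D_p$ is unitarily isomorphic to $K_p^{O(p)}$ for a Green system $K_p$ of order $p$.*

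*(c) There are no nonzero $\mathfrak g$-maps between different orders. Every $\mathfrak g$-map $K^{O(p)}\to K'^{\,O(p)}$ extends uniquely to a map $K\to K'$ commuting with $A_p$ and $O(p)$. The extension has the same operator norm, and it is unitary if the given map is.*

So the order and the Green components exist and are unique. The representation theory of $\mathfrak g$ is exactly the $O(p)$-covariant representation theory of the canonical relations, taken over all $p$.

Now fix $\beta>0$ and energies $\varepsilon_j>0$ for $j\in\mathcal B$ and $\varepsilon_j\ge0$ for $j\in\mathcal F$. Put $x_j=e^{-\beta\varepsilon_j}$. An *equilibrium state* is a locally normal $\beta$-KMS state for the evolution $c_j^\pm\mapsto e^{\pm it\varepsilon_j}c_j^\pm$; see §6.2.

**Theorem 2 (equilibrium states).** *Every equilibrium state is a unique mixture of extremal ones. The extremal ones are as follows.*

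*(a) If $\sum_jx_j<\infty$, they are the Gibbs states of the modules $V(p,\nu)$ of §6.1. Here $p\ge0$, and $\nu$ is a partition with at most $p/2$ parts.*

*(b) If $\sum_jx_j=\infty$, they are the states $\omega_{p,\mu}$ defined by (15). Here $p\ge0$, and $\mu\in\mathbb R^p$ satisfies*
$$\mu_1\ge\dots\ge\mu_p,\qquad \mu_{p+1-\alpha}=-\mu_\alpha,\qquad \mu_\alpha<\varepsilon_j\ \text{ for all }\alpha\text{ and all }j\in\mathcal B .$$
*In $\omega_{p,\mu}$ the occupation numbers are independent, with means*
$$\omega_{p,\mu}(N_j)=\sum_{\alpha=1}^p\frac1{e^{\beta(\varepsilon_j-\mu_\alpha)}\mp1}\qquad(\text{upper sign for }j\in\mathcal B).$$

Thus in case (b) a para-gas of order $p$ has exactly $\lfloor p/2\rfloor$ hidden chemical potentials.

**Theorem 3 (sharpness).** *Suppose there are $n$ parabosons and $m$ parafermions, where either $1\le n<\infty$ and $0\le m\le\infty$, or $n=0$ and $m=\infty$. Then some discrete representation embeds in no direct sum of Green systems.*

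The proof of Theorem 1 has two main steps. First, a non-integral order for $n$ parabosons forces energy at least $(n-1)/2$ in each mode, which is impossible as $n\to\infty$. Second, once $n>p$, the first $n$ parabosons determine a representation of $O(p)$. A Wigner–Eckart lemma then produces the Green components of all the other modes. The second step is in the spirit of Howe's theory of rank [H].

## 2. Preliminaries

Write $u\circ v=\frac12(uv+(-1)^{|u||v|}vu)$. The elements $c_j^+=a_j^+\circ e$ and $c_j^-=e\circ a_j^-$ of $A_1$ satisfy (1). By [P, SV], they identify $\mathfrak g$ with the orthosymplectic superalgebra $V\circ V\subset A_1$. Under this identification $h_j=a_j^+\circ a_j^-$, and (2) becomes
$$u\circ v\longmapsto\sum_\alpha u^\alpha\circ v^\alpha .$$

Fix $n$. Let $W$ be the span of $a_1^\pm,\dots,a_n^\pm$, and let $V'$ be the span of the other basis vectors. Then
$$\mathfrak g=\mathfrak s_n\oplus(W\circ V')\oplus(V'\circ V'),\qquad \mathfrak s_n=W\circ W\cong\mathfrak{sp}(2n).$$
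The last summand commutes with $\mathfrak s_n$. For $X\in\mathfrak s_n$, $w,w'\in W$ and $u,v\in V'$ we have
$$[X,w\circ u]=[X,w]\circ u,\qquad [w\circ u,w'\circ v]=(u,v)\,w\circ w'+(w,w')\,u\circ v .\tag{3}$$

Write $\mathfrak s_n=\mathfrak p^-\oplus\mathfrak{gl}_n\oplus\mathfrak p^+$, where $\mathfrak p^\pm$ is spanned by the $a_i^\pm\circ a_j^\pm$. Let $\lambda_1\ge\dots\ge\lambda_n$ be real numbers with integer differences. Let $\Delta(\lambda)$ be the $\mathfrak s_n$-module induced from the simple $\mathfrak{gl}_n$-module of highest weight $\lambda$, with $\mathfrak p^-$ acting by zero. Let $L(\lambda)$ be its simple quotient. The eigenvalues of each of $h_1,\dots,h_n$ on $L(\lambda)$ lie in $\lambda_n+\mathbb Z_{\ge0}$.

Put $G=O(p)$ and $U=\mathbb C^p$. For $I\subset\mathcal I$, let $F_I$ be the algebraic Fock space of the $a_j^{\pm\alpha}$, $j\in I$. Then $F=F_{\{1,\dots,n\}}$ is the polynomial ring in the variables $z_i^\alpha=a_i^{+\alpha}$.

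We use three classical results. Here $\sigma'$ denotes the conjugate of a partition $\sigma$.

**(F1)** [EHW, J1; see also PPST, §3]. Suppose $L(\lambda)$ is unitary, and put $\sigma=(\lambda_i-\lambda_n)_i$. Then $2\lambda_n\ge\sigma_1'+\sigma_2'$. If $2\lambda_n<n-1$, then $2\lambda_n$ is an integer.

**(F2)** [W]. The irreducible $G$-modules $[\sigma]$ are self-dual and are indexed by the partitions with $\sigma_1'+\sigma_2'\le p$. Call these partitions admissible. The module $U\otimes[\sigma]$ is the sum of the $[\tau]$ over all admissible $\tau$ differing from $\sigma$ by one box.

**(F3)** [KV]. For $n\ge p$ we have $F\cong\bigoplus_\sigma L(\sigma+\frac p2)\otimes[\sigma]$, summed over all admissible $\sigma$. Here $\frac p2$ is added to all $n$ coordinates.

**Lemma 4.** *A unitary $\mathfrak s_n$-module on which $h_1,\dots,h_n$ are diagonalizable with nonnegative eigenvalues is a direct sum of modules $L(\lambda)$. Its isotypic components are orthogonal.*

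*Proof.* Each root vector in $\mathfrak{gl}_n\oplus\mathfrak p^-$ lowers some $h_i$, so it acts locally nilpotently. By the PBW theorem, a weight vector generates a finite-dimensional $(\mathfrak{gl}_n\oplus\mathfrak p^-)$-module. Hence every finitely generated $\mathfrak s_n$-submodule has finite-dimensional $H_n$-eigenspaces. Taking orthogonal complements decomposes it into simple modules. These are of the form $L(\lambda)$ because $H_n\ge0$. ∎

**Lemma 5.** *The space $\operatorname{Hom}_{\mathfrak s_n}(W\otimes L(\lambda),L(\eta))$ has dimension at most one. It vanishes unless $\eta=\lambda\pm\epsilon_i$ for a standard basis vector $\epsilon_i$.*

*Proof.* The module $W\otimes L(\lambda)$ is a quotient of $W\otimes\Delta(\lambda)$. By the tensor identity and Pieri's rule, the latter has a finite filtration whose quotients are the $\Delta(\lambda\pm\epsilon_i)$ with $\lambda\pm\epsilon_i$ dominant, each occurring once. Finally, $\dim\operatorname{Hom}(\Delta(\zeta),L(\eta))=\delta_{\zeta\eta}$. ∎

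In a Green system each $N_j$ is diagonalizable and nonnegative, so the annihilation operators are locally nilpotent. The algebraic Stone–von Neumann theorem therefore gives, for finite $I$, a $G$-equivariant unitary factorization
$$K=F_I\otimes K_I,\qquad K_I=\bigcap_{j\in I,\ \alpha}\ker a_j^{-\alpha}.\tag{4}$$

## 3. Proof of Theorem 1(a)

Let $\mathcal D$ be a regular representation with completion $\mathcal H$. Fix $n\ge1$ and write $H=H_n$. Let $\mathfrak g^{(n)}$ be the subalgebra generated by the first $n$ parabosons and all the parafermions.

**Step 1: an energy bound.** We claim that every $X\in\mathfrak g^{(n)}$ satisfies
$$\|X\xi\|\le C_X\|(H+1)\xi\|\qquad(\xi\in\mathcal D).\tag{5}$$
Only finitely many parafermions occur in $X$. Choose a self-adjoint basis $e_1,\dots,e_M$ of the corresponding odd subspace of $V$, including $e$, with $(e_r,e_s)=2\delta_{rs}$. Let $Q$ run over the elements $Q_{ir}^\pm=a_i^\pm\circ e_r$ with $1\le i\le n$.

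By (3), $\sum_QQ^*Q=2MH$ and $[H,Q^\pm_{ir}]=\pm Q^\pm_{ir}$. Therefore $\sum_Q\|Q\xi\|^2=2M\langle\xi,H\xi\rangle$, and
$$\sum_{Q,Q'}\|Q'Q\xi\|^2=2M\sum_Q\langle Q\xi,HQ\xi\rangle\le(2M)^2\big(\|H\xi\|^2+\langle\xi,H\xi\rangle\big).$$
By (3) again, $X$ is a linear combination of the $Q$ and their brackets. This proves (5).

**Step 2: spectral subspaces.** We now write $X$ also for its closure. By (5), $X$ is defined on $\operatorname{Dom}H$ and is continuous in the graph norm. The adjointness and bracket relations of $\mathfrak g^{(n)}$ thus hold on $\operatorname{Dom}H$ as identities of sesquilinear forms.

Suppose $[H,X]=dX$; such elements span $\mathfrak g^{(n)}$. For $\xi,\eta\in\operatorname{Dom}H$, put $\xi_t=e^{itH}\xi$ and $\eta_t=e^{itH}\eta$. Then
$$\frac d{dt}\langle\eta_t,X\xi_t\rangle=-i\big(\langle H\eta_t,X\xi_t\rangle-\langle X^*\eta_t,H\xi_t\rangle\big)=-id\,\langle\eta_t,X\xi_t\rangle .$$
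So the bounded operator $X(H+1)^{-1}$ intertwines $e^{it(H+d)}$ with $e^{itH}$. Consequently $X$ maps $1_{[0,t]}(H)\mathcal H$ boundedly into $1_{[0,t+d]}(H)\mathcal H$. On the union of these subspaces, the relations of $\mathfrak g^{(n)}$ hold as operator identities.

In particular, $h_1,\dots,h_n$ restrict to commuting bounded nonnegative operators on each of these subspaces, with sum $H$. Their closures are therefore self-adjoint and commute strongly.

**Step 3: the core.** Let $D$ be the space of vectors with bounded spectral support for each $h_j$, $j\in\mathcal B$, or equivalently for each $H_n$.

Given $\xi\in\mathcal H$ and $\delta>0$, choose $t_j$ with $\|1_{(t_j,\infty)}(h_j)\xi\|<2^{-j}\delta$. Then $\prod_j1_{[0,t_j]}(h_j)\xi$ lies in $D$ and is within $\delta$ of $\xi$. So $D$ is dense.

Every $X\in\mathfrak g$ lies in $\mathfrak g^{(n)}$ for all large $n$, so Step 2 shows that $D$ is a representation. Since $D$ is dense and invariant under $e^{itH_n}$, it is a core for $H_n$. By (5), it is a core for every $X$.

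**Step 4: the spectrum.** Let $\kappa$ belong to the joint spectrum of $(h_1,\dots,h_n)$. Choose unit vectors $\xi_k\in D$ with joint spectral support within $1/k$ of $\kappa$.

By Step 2, $\langle\xi_k,y\xi_k\rangle$ is bounded in $k$ for each $y$ in the enveloping algebra of $\mathfrak s_n$. This algebra has countable dimension, so a subsequence converges to a positive functional $\ell$. It satisfies
$$\ell(1)=1,\qquad \ell((h_i-\kappa_i)^2)=0,\qquad \ell(y^*h_iy)\ge0 .$$
Its GNS module is unitary, is generated by a vector of weight $\kappa$, and has nonnegative weights. By Lemma 4, $\kappa$ is a weight of some unitary $L(\lambda)$. Now (F1) gives
$$\operatorname{spec}h_i\subset\tfrac12\mathbb Z_{\ge0}\cup\big[\tfrac{n-1}2,\infty\big)\qquad(1\le i\le n).$$
Letting $n\to\infty$ yields $\operatorname{spec}h_i\subset\frac12\mathbb Z_{\ge0}$. Hence $h_i$ is diagonalizable on $D$. ∎

## 4. Reconstructing the Green components

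Fix integers $n>p\ge0$. In this section $\mathcal I$ may be replaced by any subset containing $1,\dots,n$, finite or infinite.

For a locally finite $G$-module $E$, put
$$\Theta(E)=(F\otimes E)^G .$$
By (F2) and (F3),
$$\Theta\Big(\bigoplus_\sigma[\sigma]\otimes M_\sigma\Big)=\bigoplus_\sigma L(\sigma+\tfrac p2)\otimes M_\sigma .\tag{6}$$
By (F1), the simple modules on the right are exactly the unitary $L(\lambda)$ with $2\lambda_n=p$. So $\Theta$ is an equivalence onto the category of direct sums of these modules. On both sides of (6), an invariant inner product amounts to an inner product on each $M_\sigma$.

**Lemma 6 (cancellation).** *Let $t^\alpha$ and $t^{\alpha\gamma}$ be linear maps from $E$ to a vector space.*

*(i) If $\sum_\alpha z_i^\alpha\otimes t^\alpha$ vanishes on $\Theta(E)$ for all $i$, then every $t^\alpha$ is zero.*

*(ii) If $\sum_{\alpha,\gamma}z_i^\alpha z_j^\gamma\otimes t^{\alpha\gamma}$ vanishes on $\Theta(E)$ for all $i,j$, then every $t^{\alpha\gamma}$ is zero.*

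*Proof.* Regard $f\in\Theta(E)$ as an $E$-valued polynomial in the $p\times n$ matrix $z$. When $z$ has rank $p$ it can be cancelled, which gives $t^\alpha f(z)=0$, respectively $t^{\alpha\gamma}f(z)=0$. By density this holds for all $z$.

The values $f(z)$, over all $f$ and $z$, span a $G$-submodule of $E$. It contains every irreducible submodule $E_0$, because $\Theta(E_0)\ne0$. So it equals $E$. ∎

A *vector operator* from $E$ to $E'$ is a $G$-map $U\otimes E\to E'$. We write it as a tuple $(t^1,\dots,t^p)$ of maps $E\to E'$.

**Lemma 7 (Wigner–Eckart).** *Every $\mathfrak s_n$-map $W\otimes\Theta(E)\to\Theta(E')$ has the form*
$$w\otimes f\longmapsto\sum_\alpha(w^\alpha\otimes t^\alpha)f$$
*for a unique vector operator $(t^\alpha)$.*

*Proof.* The formula defines a linear map
$$\operatorname{Hom}_G(U\otimes E,E')\to\operatorname{Hom}_{\mathfrak s_n}(W\otimes\Theta(E),\Theta(E')),$$
which is injective by Lemma 6(i).

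Both sides turn direct sums in $E$ into products, so we may assume $E=[\sigma]$. Then $U\otimes E$ and $W\otimes\Theta(E)$ are finitely generated, so both sides commute with direct sums in $E'$. We may thus assume $E'=[\tau]$.

By Lemma 5, the target vanishes unless $\tau$ and $\sigma$ differ by one box. In that case the target has dimension at most one, and the source has dimension one by (F2). ∎

**Proposition 8.** *The functor $K\mapsto K^G$ is an equivalence from Green systems of order $p$ to those discrete representations whose simple $\mathfrak s_n$-submodules $L(\lambda)$ all have $2\lambda_n=p$. Every such representation is unitarily isomorphic to some $K^G$. Corresponding morphisms have the same norm, and one is unitary exactly when the other is.*

*Proof.* By (4), a Green system has the form $K=F\otimes E$. So $K^G=\Theta(E)$ is of the stated kind.

*Existence.* Let $D$ be of the stated kind. By Lemma 4 and (6), we may identify $D$ unitarily with $\Theta(E)$ for a unitary $G$-module $E$.

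Let $u\in V'$. By (3), the map $w\otimes f\mapsto(w\circ u)f$ commutes with $\mathfrak s_n$. Lemma 7 gives a unique vector operator $(u^\alpha)$ on $E$, depending linearly on $u$, such that
$$w\circ u=\sum_\alpha w^\alpha\otimes u^\alpha\quad\text{on }D.\tag{7}$$
We form brackets and $\circ$-products of these operators using the parities of $V'$. For homogeneous $u,v\in V'$, formula (7) gives
$$[w\circ u,w'\circ v]=\sum_{\alpha,\gamma}(w^\alpha\circ w'^\gamma)\otimes[u^\alpha,v^\gamma]+(w,w')\,1\otimes\sum_\alpha u^\alpha\circ v^\alpha .\tag{8}$$
Take $w=a_i^+$ and $w'=a_j^+$, so that $(w,w')=0$. Comparing (8) with (3), we obtain
$$\sum_{\alpha,\gamma}z_i^\alpha z_j^\gamma\otimes\big([u^\alpha,v^\gamma]-\delta^{\alpha\gamma}(u,v)\big)=0\quad\text{on }\Theta(E).$$
By Lemma 6(ii), $[u^\alpha,v^\gamma]=\delta^{\alpha\gamma}(u,v)$. These are the canonical relations.

Now compare (8) with (3) for a pair with $(w,w')=1$. This gives
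$$u\circ v=1\otimes\sum_\alpha u^\alpha\circ v^\alpha\quad\text{on }D.\tag{9}$$
Thus $K=F\otimes E$ is a covariant $A_p$-module, and all of $\mathfrak g$ acts on $D=K^G$ by Green's ansatz.

We check adjoints. Let $P$ be the orthogonal projection of $E$ onto a finite-dimensional $G$-submodule $E_0$. The compression of $w\circ u$ to $\Theta(E_0)$ is $\sum_\alpha w^\alpha\otimes Pu^\alpha P$. Its adjoint is the compression of $w^*\circ u^*$. Uniqueness in Lemma 7 gives $(Pu^\alpha P)^*=P(u^*)^\alpha P$. Since $E_0$ is arbitrary, $(u^*)^\alpha$ is formally adjoint to $u^\alpha$.

Finally, let $j\notin\{1,\dots,n\}$. The operator $N_j$ on $E$ commutes with $G$, so it acts through the spaces $M_\sigma$ in (6). For $j\in\mathcal B$ it is diagonalizable there, by (9) and the discreteness of $D$. For $j\in\mathcal F$ this is automatic. Hence $K$ is a Green system.

*Morphisms.* By (6), a $\mathfrak g$-map $\Theta(E)\to\Theta(E')$ is $\Theta(T)$ for a unique $G$-map $T:E\to E'$. It commutes with (7), so
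$$\sum_\alpha z_i^\alpha\otimes(Tu^\alpha-u^\alpha T)=0\quad\text{on }\Theta(E).$$
By Lemma 6(i), $T$ commutes with all $u^\alpha$. So $1\otimes T$ is a morphism of Green systems extending $\Theta(T)$. It is the only one, since by (4) every morphism has the form $1\otimes T$.

The maps $1\otimes T$ and $\Theta(T)$ are built from the same maps $M_\sigma\to M'_\sigma$. This gives the assertions about norms and unitarity. ∎

## 5. Proof of Theorem 1(b) and (c)

Let $D$ be discrete. For real $p$, let $D_p^n$ be the sum of its $\mathfrak s_n$-submodules $L(\lambda)$ with $2\lambda_n=p$. By Lemma 4, $D$ is the orthogonal sum of the $D_p^n$. Suppose that $p<n-1$ and $D_p^n\ne0$. Then $p\in\mathbb Z_{\ge0}$ by (F1).

We claim that $D_p^n$ is a $\mathfrak g$-submodule. It is stable under $\mathfrak s_n$ and $V'\circ V'$. By Lemma 5, $W\circ V'$ maps a submodule $L(\lambda)\subset D_p^n$ into a sum of submodules $L(\eta)$ with $\eta=\lambda\pm\epsilon_i$. We must exclude $i=n$.

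- If $\eta=\lambda+\epsilon_n$, then $\lambda_{n-1}>\lambda_n$. Applying (F1) to $\lambda$ gives $p\ge n-1$.
- If $\eta=\lambda-\epsilon_n$, then $\eta_{n-1}>\eta_n$. Applying (F1) to $\eta$ gives $p-2\ge n-1$.

Both are impossible, which proves the claim.

By Proposition 8, $D_p^n\cong K^{O(p)}$ for a Green system $K$ of order $p$. The same proposition, applied to $K$ with any $n'>p$, gives $D_p^n\subset D_p^{n'}$. Hence $D_p:=D_p^n$ does not depend on $n>p+1$.

Let $\xi$ be an eigenvector of $h_1$ with eigenvalue $t$, and take $n>2t+1$. Since $h_1\ge p/2$ on $D_p^n$, we get
$$\xi\in\bigoplus_{p\le2t}D_p .\tag{10}$$
Such vectors span $D$, which proves (b).

For large $n$, different orders have no simple $\mathfrak s_n$-submodule in common. The rest of (c) is Proposition 8. ∎

*Remark.* The proof did not use that the odd part of $V$ has odd or infinite dimension. Theorem 1 therefore holds for $V\circ V=\mathfrak{osp}(M|2\infty)$ for every $1\le M\le\infty$. Parts (b) and (c) also hold for $\mathfrak{sp}(\infty,\mathbb R)$, if $h_j\ge0$ is assumed.

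## 6. Proof of Theorem 2

Order $0$ contributes only the trivial module $V(0,\emptyset)$ and its single state. When we fix an order below, we assume $p\ge1$.

### 6.1 Clifford modules

By a *Clifford module* we mean a finite-dimensional $*$-representation of the algebra $\mathrm{Cl}_p$ generated by the $e^\alpha$, together with a compatible unitary action of $G$.

First replace $G$ by $SO(p)$. Since $\mathrm{Spin}(p)\subset\mathrm{Cl}_p$ implements the rotations, the simple objects are then the products $S\otimes\pi$. Here $S$ is a simple $\mathrm{Cl}_p$-module, and $\pi$ is an irreducible representation of $\mathrm{Spin}(p)$ that does not factor through $SO(p)$.

A reflection permutes these objects without fixed points. For odd $p$ it exchanges the two choices of $S$. For even $p$ it changes the sign of the last coordinate of the highest weight of $\pi$. So the simple Clifford modules are
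$$C_\nu=\operatorname{Ind}_{SO(p)}^{O(p)}\big(S\otimes\pi_{\nu+(\frac12,\dots,\frac12)}\big),$$
where $\nu$ is a partition with at most $p/2$ parts.

If $\rho$ is a finite-dimensional $G$-module and $C$ is a Clifford module, then $\rho C:=\rho\otimes C$ is a Clifford module. We need three facts.

- **(C1)** The multiplicities satisfy $[\rho C_\nu:C_\eta]=[\rho C_\eta:C_\nu]$, because $\rho$ is self-dual.
- **(C2)** $C_\emptyset\cong\mathrm{Cl}_p$, so $\dim C^G=[C:C_\emptyset]$.
- **(C3)** $[\nu]C_\emptyset$ contains $C_\nu$, and otherwise only modules $C_\eta$ with $|\eta|<|\nu|$. This holds because all spinor weights have coordinates $\pm\frac12$.

For $I\subset\mathcal I$, let $\mathfrak g_I$ be the subalgebra generated by the modes in $I$, and put
$$V_I(p,\nu)=(F_I\otimes C_\nu)^G,\qquad V(p,\nu)=V_{\mathcal I}(p,\nu).$$
Here $e^\alpha$ acts with the sign given by the fermion number in $F_I$. Changing the sign of all $e^\alpha$ gives an isomorphic Clifford module, through the action of $-1\in G$. So these signs do not affect multiplicities.

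Call $I$ *large* if it contains $1,\dots,p+2$. The Green systems $F_I\otimes C_\nu$ are simple and pairwise non-isomorphic. For large $I$, Proposition 8 shows that the same is true of the $\mathfrak g_I$-modules $V_I(p,\nu)$. Their weight spaces are finite-dimensional. The module $V(p,\emptyset)$ is the Fock space $V(p)$ of [SV], with vacuum $1\otimes1$.

### 6.2 States as families of weights

Take the direct sum of all separable regular representations, one from each equivalence class. For finite $I$, let $\mathcal M_I$ be the von Neumann algebra generated by the closures of the elements of $\mathfrak g_I$. An *equilibrium state* is a state $\omega$ on $\bigcup_I\mathcal M_I$ whose restriction to each $\mathcal M_I$ is normal and $\beta$-KMS for $\operatorname{Ad}\exp(it\sum_{j\in I}\varepsilon_jh_j)$. From now on $I$ and $J$ are finite.

Let $P_p$ be the projection onto order $p$. It is central, and by §5 it lies in $\mathcal M_I$ for large $I$. By (10) and normality on $\mathcal M_{\{1\}}$, we have $\sum_p\omega(P_p)=1$. So $\omega$ is uniquely a mixture of equilibrium states of fixed order. Assume henceforth that $\omega(P_p)=1$.

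For large $I$, Theorem 1, (4) and §6.1 give
$$P_p\mathcal M_I=\prod_\nu B\big(\overline{V_I(p,\nu)}\big).$$
On each factor the only normal KMS state is the Gibbs state [BR, §5.3]. Hence
$$\omega|_{\mathcal M_I}=\sum_\nu\phi_I(C_\nu)\,\tau_{I,\nu},\qquad \tau_{I,\nu}(y)=\operatorname{Tr}_{V_I(p,\nu)}\Big(y\prod_{j\in I}x_j^{N_j}\Big),$$
with unique weights $\phi_I(C_\nu)\ge0$. Extend $\phi_I$ additively to nonnegative, possibly infinite, combinations of the $C_\nu$.

Let $R_j^k$ be $S^kU$ for $j\in\mathcal B$ and $\Lambda^kU$ for $j\in\mathcal F$. Put
$$Z_J=\prod_{j\in J}\sum_{k\ge0}x_j^kR_j^k .$$
This is a nonnegative combination of irreducible $G$-modules, with finite total dimension.

For $\mathbf k=(k_j)_{j\in J}$, let $1_{\mathbf k}$ be the projection onto $\{N_j=k_j\text{ for all }j\in J\}$, and put $R_{\mathbf k}=\prod_{j\in J}x_j^{k_j}R_j^{k_j}$. Suppose $I$ is large and disjoint from $J$. Decomposing $F_J\otimes C_\eta$ into simple Clifford modules and using (C1), we get
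$$\omega(y\,1_{\mathbf k})=\sum_\nu\phi_{I\cup J}(R_{\mathbf k}C_\nu)\,\tau_{I,\nu}(y)\qquad(y\in\mathcal M_I).\tag{11}$$
Summing over $\mathbf k$ gives
$$\phi_I(C)=\phi_{I\cup J}(Z_JC)\qquad(I\cap J=\emptyset).\tag{12}$$
We use (12) to define $\phi_I$, with values in $[0,\infty]$, for sets $I$ that are not large.

By (C1) and (C2), $\omega(1_{\mathbf k})=\phi_J(R_{\mathbf k}C_\emptyset)$ for every finite $J$. In particular $\phi_\emptyset(C_\emptyset)=1$. The same computation shows, conversely, that every nonnegative family satisfying (12) and $\phi_\emptyset(C_\emptyset)=1$ defines an equilibrium state.

The equilibrium states of order $p$ thus form a projective limit of a sequence of simplices of probability measures on countable sets, linked by Markov kernels. Every point of such a limit is the barycentre of a unique probability measure on the extreme points [O, Theorem 9.2]. It remains to find the extreme points.

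### 6.3 The basic inequality

Let $B\subset\mathcal B$ have $p$ elements, and put $\kappa_B=\sum_{j\in B}x_j^{-1}$. Cauchy's identity for $GL_p$ gives $Z_B=\sum_\lambda s_\lambda(x_B)\,S_\lambda U$, where $S_\lambda$ is the Schur functor.

The coefficient of $S_\lambda U$ in $UZ_B$ is $\sum_\eta s_\eta(x_B)$, where $\eta$ runs over the partitions obtained from $\lambda$ by removing a box. By Pieri's rule for the dual of the standard $GL_p$-module, this is at most $\kappa_Bs_\lambda(x_B)$. So $UZ_B\le\kappa_BZ_B$ coefficientwise, and (12) gives
$$\phi_I(UC)\le\kappa_B\,\phi_I(C)\qquad\text{if }I\cap B=\emptyset .\tag{13}$$

Write $\mathbb P$ for the joint law of the $N_j$ in $\omega$, and put $\kappa=\kappa_{\{1,\dots,p\}}$. Since $R_j^k\subset U^{\otimes k}$, iterating (13) gives, for distinct $j,l\notin\{1,\dots,p\}$,
$$\mathbb P(N_j=k)\le(\kappa x_j)^k\,\mathbb P(N_j=0),\qquad \mathbb P(N_j=N_l=1)\le\kappa^2x_jx_l .\tag{14}$$

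### 6.4 The case $\sum x_j<\infty$

Now the infinite product $Z_{\mathcal I}$ has finite total dimension. So $x^N=\prod_jx_j^{N_j}$ has finite trace on each $V(p,\nu)$, and the Gibbs states exist.

By (12), $\phi_J(C_\nu)$ decreases as $J\uparrow\mathcal I$. Call its limit $\psi(C_\nu)$. Then (12) and monotone convergence give
$$\phi_I(C)\ge\psi(Z_{\mathcal I\setminus I}C).$$
The right side is the family of weights of the functional
$$\omega'=\sum_\nu\psi(C_\nu)\operatorname{Tr}_{V(p,\nu)}(\,\cdot\;x^N).$$
Hence $\omega'\le\omega$. For large $I$, dominated convergence gives
$$\omega'(1)\ge\psi(Z_IC_\emptyset)=\lim_J\mathbb P(N_j=0\text{ for all }j\in J\setminus I)\ge1-\sum_{j\notin I}\mathbb P(N_j\ne0).$$
By (14), the last sum tends to zero as $I\uparrow\mathcal I$. So $\omega'(1)=1$ and $\omega=\omega'$.

Thus every equilibrium state is a mixture of Gibbs states. The coefficients of any such mixture are recovered as the limits $\lim_I\phi_I(C_\nu)$, because $Z_{\mathcal I\setminus I}$ decreases to $1$. So the Gibbs states are distinct and extremal. This proves (a).

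### 6.5 The case $\sum x_j=\infty$

Let $\omega$ be extremal.

**Step 1.** *There is a constant $c$ with $\phi_I(UC)\le c\,\phi_I(C)$ for all large $I$ and all $C$.*

Suppose first that $x_j\ge\delta>0$ for infinitely many $j\in\mathcal B$. Choosing $B$ among these modes and outside $I$, we get the claim from (13), with $c=p/\delta$.

Otherwise $x_j\to0$ along $\mathcal B$. For $j\in\mathcal F$ we have $x_j\le1$ and $N_j\le p$. So (14) gives a $\delta>0$ such that $\mathbb P(N_j=0)\ge\delta$ for all but finitely many $j$. Choose disjoint finite sets $J_1,J_2,\dots$ of such modes, avoiding $1,\dots,p$, with $s_r:=\sum_{j\in J_r}x_j\ge1$. Put
$$Y_r^0=\frac1{s_r}\sum_{j\in J_r}x_j1_{N_j=0},\qquad Y_r^1=\frac1{s_r}\sum_{j\in J_r}1_{N_j=1}.$$
Then $0\le Y_r^0\le1$ and $\omega(Y_r^0)\ge\delta$. By (14), $\omega((Y_r^1)^2)\le\kappa+\kappa^2$.

Take limits in $r$ along a free ultrafilter. We claim that for $i=0,1$,
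$$\lim_r\omega(yY_r^i)=c_i\,\omega(y)\qquad\Big(y\in\bigcup_I\mathcal M_I\Big),$$
where $c_i=\lim_r\omega(Y_r^i)$.

Fix $L>0$ and a large $I$. For large $r$, (11) shows that $y\mapsto\omega(y\min(Y_r^i,L))$ is a combination of the $\tau_{I,\nu}$ on $\mathcal M_I$, with coefficients between $0$ and $L\phi_I(C_\nu)$. The same is true of the limit. By extremality, the limit is a multiple of $\omega$. The truncation changes $\omega(yY_r^i)$ by at most $\|y\|\,\omega((Y_r^i)^2)/L$. Letting $L\to\infty$ proves the claim.

Put $\phi_I^{(r)}=s_r^{-1}\sum_{j\in J_r}x_j\phi_{I\cup\{j\}}$. Apply the claim and (11) to the minimal central projections of $P_p\mathcal M_I$. This gives
$$\phi_I^{(r)}(C_\nu)\to c_0\,\phi_I(C_\nu),\qquad \phi_I^{(r)}(UC_\nu)\to c_1\,\phi_I(C_\nu).$$
Since $UC_\nu$ is a finite sum of simple modules, we get $c_0\phi_I(UC_\nu)=c_1\phi_I(C_\nu)$. As $c_0\ge\delta$, Step 1 follows.

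**Step 2: identifying the state.** We use the Choquet–Deny argument, as in [Bi]. Every irreducible $G$-module $\rho$ lies in some $U^{\otimes k}$. The family $C\mapsto\phi_I(\rho C)$ satisfies (12), and by Step 1 it is bounded by $c^k\phi_I$. Extremality gives
$$\phi_I(\rho C)=\chi(\rho)\,\phi_I(C)$$
for some $\chi(\rho)\ge0$ independent of $I$ and $C$. Hence $\chi$ is a homomorphism on the representation ring of $G$.

The complexification of this ring is the ring of regular class functions on the reductive group $O(p,\mathbb C)$. The corresponding quotient map is surjective, so $\chi(\rho)=\operatorname{tr}_\rho(g)$ for some semisimple $g\in O(p,\mathbb C)$.

All skew Schur functions of the eigenvalues of $g$ are nonnegative, since they are values of $\chi$ on modules. By the dual Jacobi–Trudi formula, the coefficients of $\det(1+tg)$ form a totally nonnegative Toeplitz matrix. By [ASW], such a polynomial has only negative real zeros. So the eigenvalues of $g$ are positive.

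As $g$ is orthogonal, its eigenvalues are $e^{\beta\mu_1},\dots,e^{\beta\mu_p}$, with $\mu$ weakly decreasing and $\mu_{p+1-\alpha}=-\mu_\alpha$. We may take $g=g_\mu\in\exp(i\,\mathfrak{so}(p))$, which acts as a positive operator in every finite-dimensional unitary $G$-module.

The function $C\mapsto\operatorname{tr}_C(g_\mu)$ has the same multiplicative property as $\phi_I$. By (C3) and induction on $|\nu|$, the two are proportional. The normalization $\phi_I(Z_IC_\emptyset)=1$ then gives
$$\phi_I(C)=\frac{\operatorname{tr}_C(g_\mu)}{\operatorname{tr}_{C_\emptyset}(g_\mu)\,\operatorname{tr}_{Z_I}(g_\mu)} .\tag{15}$$
It also forces $\operatorname{tr}_{Z_I}(g_\mu)<\infty$ for all $I$, which means that $\mu_1<\varepsilon_j$ for every $j\in\mathcal B$.

**Step 3: the converse.** For every $\mu$ as in Theorem 2(b), the family (15) is positive, normalized and satisfies (12). It therefore defines an equilibrium state $\omega_{p,\mu}$.

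By Step 2, its extremal decomposition has the form $\int\omega_{p,\mu'}\,d\theta(\mu')$. Evaluating $\phi_\emptyset(\rho^{\otimes k}C_\emptyset)$ gives
$$\operatorname{tr}_\rho(g_\mu)^k=\int\operatorname{tr}_\rho(g_{\mu'})^k\,d\theta(\mu')\qquad(k=1,2).$$
So $\operatorname{tr}_\rho(g_{\mu'})$ has variance zero. Taking $\rho=\Lambda^1U,\dots,\Lambda^pU$ shows that $\mu'=\mu$ almost surely. Hence the states $\omega_{p,\mu}$ are extremal. The same evaluation shows that they are distinct.

Finally, (15) gives
$$\omega_{p,\mu}(1_{\mathbf k})=\prod_{j\in J}\frac{x_j^{k_j}\operatorname{tr}_{R_j^{k_j}}(g_\mu)}{\operatorname{tr}_{Z_{\{j\}}}(g_\mu)} .$$
So the $N_j$ are independent. Each is a sum of $p$ independent geometric variables (for $j\in\mathcal B$) or Bernoulli variables (for $j\in\mathcal F$), with weights proportional to $(x_je^{\beta\mu_\alpha})^k$. This gives the stated means. ∎

## 7. Proof of Theorem 3

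**The case $1\le n<\infty$.** In a Green system $h_1$ has spectrum in $\frac12\mathbb Z$. So it suffices to construct a discrete representation in which $h_1$ has an eigenvalue $t\notin\frac12\mathbb Z$. For $m=0$ such modules appear in [LSV]. We use a Casimir estimate of the kind used in [EHW], made uniform in $m$.

First let $m$ be finite, and put $M=2m+1$. Grade $\mathfrak B(m,n)$ by $\operatorname{ad}H_n$. Its degree zero part is $\mathfrak{gl}_n\oplus\mathfrak{so}_M$. Induce from the character of this part with $h_1=\dots=h_n=t$, letting the negative degrees act by zero. Give the induced module its contravariant Hermitian form, positive on the generating vector.

The quadratic Casimir element is $\Omega_0-\sum_XX^*X$, where $X$ runs over the $Q_{ir}^-$ and the $a_i^-\circ a_j^-$ with $1\le i,j\le n$. On a $(\mathfrak{gl}_n\oplus\mathfrak{so}_M)$-type of highest weight $(\lambda,\eta)$, the operator $\Omega_0$ acts by
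$$\sum_{i=1}^n\lambda_i(\lambda_i+M-2i)-\sum_{r=1}^m\eta_r(\eta_r+M-2r).$$

By the PBW theorem, the induced module is $\Lambda(\mathbb C^n\otimes\mathbb C^M)\otimes S(S^2\mathbb C^n)$ twisted by the character. A type of degree $d$ therefore has $\lambda=t+\sigma$ for a partition $\sigma$ of $d$, and it satisfies $0\le\eta_r\le n$ and $\sum_r\eta_r\le d$. The Casimir element acts by a scalar. So a vector $v$ of this type satisfies $\sum_X\langle Xv,Xv\rangle=c\,\langle v,v\rangle$, where
$$c=\sum_i\sigma_i(\sigma_i+2t+M-2i)-\sum_r\eta_r(\eta_r+M-2r).$$
The bounds on $\sigma$ and $\eta$ give
$$c\ge d(2t+M+1-2n)-d(n+M-2)=d(2t-3n+3).$$

If $t>\frac32(n-1)$, then $c>0$ whenever $d>0$. Different types are orthogonal, so induction on $d$ shows that the form is positive semidefinite. Its quotient by the null vectors is a discrete representation in which $h_1$ has the eigenvalue $t$. The bound on $t$ does not depend on $m$, so the union of these modules treats $m=\infty$. Now choose $t\notin\frac12\mathbb Z$.

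**The case $n=0$, $m=\infty$.** For each $k$, take the finite-dimensional irreducible unitary $\mathfrak{so}(2k+1)$-module with an extreme weight vector on which $h_{-j}=j$ for $1\le j\le k$. These modules embed isometrically in one another, matching the extreme vectors. Their union contains a nonzero vector with $h_{-j}=j$ for all $j$. In a Green system of order $p$ we have $\|h_{-j}\|\le p/2$. So no direct sum of Green systems contains such a vector. ∎
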